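# Secure Broadcasting of Independent Messages over Wiretap Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a source that sends independent messages to $K$ destinations over a network in which an eavesdropper observes an unknown set of $k$ edges. Earlier work determined the capacity region for two destinations and for some restricted topologies. We establish it for every network and all $K$ and $k$: the only constraints are that the total rate to each set of destinations be at most its min-cut less $k$. The scheme places a product codebook on top of a multicast network code. A single such code attains the largest possible equivocation for every subset of messages and every $k$. We extend the results to networks with cycles and to linear deterministic wireless networks, and exhibit large gains over a baseline that first distributes a key.

## I. Introduction

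Network codes that conceal data from a wiretapper are well understood when there is one message (see e.g., [1]–[3]). If the eavesdropper can observe any $k$ edges, the multicast capacity is the min-cut less $k$ [1]. In this paper the source instead holds a different message for each of $K$ destinations, and all messages must be kept jointly secret. This setup is known as *secure single-source multiple unicast*. Without an eavesdropper, its capacity region is given by the cut-set bound [4].

The secure problem was posed by Agarwal, Cardone and Fragouli [5]–[7]. They showed that the total rate to a set of destinations cannot exceed its min-cut less $k$, and that this bound is tight for $K=2$. For larger $K$ they gave two schemes. One applies to all networks and first delivers a common key to every destination, but in general it does not meet the bound. The other applies to two-layer networks and the related class of separable networks. They proved it optimal for $K=3$ or $k=1$, and gave numerical evidence in other cases. Related one-hop problems, in which users read subsets of storage nodes and eavesdrop on each other, are solved in [8], [9]. As far as we know, the region of a general network has remained open for every $K\ge3$.

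We show that the bound of [5] is always tight. A related construction appears in the work of Khisti and Liu [10] on parallel channels, which layers a secure multicast codebook [11] with a secure product codebook [12], [13]. A product codebook sends independent inputs on all sub-channels and defines the message only afterwards, by binning. Its inputs are not tailored to any eavesdropper, and it is optimal against all of them at once. Our scheme for networks shares this feature. A multicast code spreads a vector of independent uniform symbols through the network, and each destination takes a bin index of its own observation as its message. Binning at the receivers is familiar from broadcast coding [14], [15]. The difficulty here is that the observations overlap with one another and with every possible tap. A theorem of Rado [16], [17] identifies exactly when the bin indices can nevertheless be made jointly secret.

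The same code is optimal under every weaker or graded secrecy requirement as well. Since the binning depends on the network only through the dimensions of certain subspaces, the results also extend to wireless networks in the linear deterministic model [18].

## II. Problem Statement and Main Results

### A. Wireline Networks

The network is a directed acyclic multigraph with nodes $\mathcal V$ and edges $\mathcal E$. Each edge carries one symbol of $\mathbb F_q$ per network use. Rates and entropies are to base $q$.

The source $s$ holds independent uniform messages $W_1,\dots,W_K$, and destination $d_j\neq s$ wants $W_j$. We also allow a possibly empty set $\mathcal T\subseteq\mathcal V\setminus\{s\}$ of *full receivers*, which want all $K$ messages. For $A\subseteq[K]=\{1,\dots,K\}$ we write $W_A=(W_j)_{j\in A}$ and $R(A)=\sum_{j\in A}R_j$.

In a length-$n$ code, the source maps the messages and its private randomness to $n$ symbols on each outgoing edge. Every other node sends a deterministic function of what it receives. Let $Y_Z$ denote the symbols on a set $Z$ of edges. A tuple $(R_1,\dots,R_K)$ is *achievable* if there is a sequence of codes whose rates tend to it and whose error probabilities vanish. The *secrecy capacity region* consists of the tuples achieved by codes that also satisfy

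$$
\max_{|Z|\le k}\ \frac1n I(W_{[K]};Y_Z)\to0. \tag{1}
$$

For a set $S$ of nodes with $s\notin S$, let $\lambda(S)$ be the least number of edges leaving a set $\Omega$ with $s\in\Omega$ and $\Omega\cap S=\emptyset$. Put $\mu(\emptyset)=0$, and for nonempty $A$ put

$$
\mu(A)=\min\Big\{\lambda(\{d_j:j\in A\}),\ \min_{t\in\mathcal T}\lambda(\{t\})\Big\}. \tag{2}
$$

Note that $\mu(A)\le\mu([K])$. We write $a^+=\max\{a,0\}$.

**Theorem 1.** The secrecy capacity region consists of all nonnegative tuples that satisfy

$$
R(A)\le(\mu(A)-k)^+,\qquad A\subseteq[K]. \tag{3}
$$

Every such tuple is achieved by linear codes with zero error and with $I(W_{[K]};Y_Z)=0$ for all $|Z|\le k$. $\square$

The case $\mathcal T=\emptyset$ is the problem of [5]–[7]. The case $K=1$ is the multicast theorem of [1].

### B. Equivocation

For $B\subseteq[K]$ and an integer $k\ge0$, define

$$
e_n(B,k)=\min_{|Z|\le k}\frac1nH(W_B|Y_Z),\qquad
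e^*(B,k)=\min_{A\subseteq B}\big\{R(B\setminus A)+(\mu(A)-k)^+\big\}. \tag{4}
$$

**Theorem 2.** A nonnegative tuple is achievable if and only if $R(A)\le\mu(A)$ for all $A$. Every sequence of codes that achieves it satisfies

$$
\limsup_n e_n(B,k)\le e^*(B,k).
$$

Moreover, one sequence of zero-error linear codes achieves it with $e_n(B,k)\to e^*(B,k)$ for all $B$ and $k$ simultaneously. $\square$

The coding theorem is proved in Section III and the converse in Section IV.

**Corollary 1.** Assign an integer level $k_j\ge0$ to message $j$. Require, for each $k$, that the messages of level at least $k$ be jointly secret from any $k$ edges. The capacity region is given by

$$
R(A)\le\Big(\mu(A)-\min_{j\in A}k_j\Big)^+,\qquad \emptyset\ne A\subseteq[K].
$$

$\square$

This follows from Theorem 2, because $e^*(B,k)=R(B)$ holds exactly when $R(A)\le(\mu(A)-k)^+$ for all $A\subseteq B$. Graded secrecy for a single receiver was studied in [19].

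### C. Wireless Networks

In a linear deterministic network [18], node $v$ sends a vector $X_v(t)$ over $\mathbb F_q$ at time $t$ and receives

$$
Y_v(t)=\sum_{u\in\mathcal V}G_{vu}X_u(t). \tag{5}
$$

The matrices $G_{vu}$ are fixed and arbitrary. We call the coordinates of $X_v$ *inputs* and those of $Y_v$ *ports*. The eavesdropper observes an unknown set $Z$ of at most $k$ ports. Each node other than $s$ sends a deterministic function of its past receptions.

Let $G_{\Omega^c,\Omega}$ be the transfer matrix from the inputs of $\Omega$ to the ports of its complement, and set

$$
\lambda(S)=\min_{\Omega:\ s\in\Omega,\ \Omega\cap S=\emptyset}\operatorname{rank}G_{\Omega^c,\Omega}. \tag{6}
$$

**Theorem 3.** Theorems 1 and 2 hold for every linear deterministic network, with $\mu$ defined by (2) and (6). $\square$

Wireline networks with cycles are a special case, in which each edge is an input of its tail and a port of its head. Theorem 3 is proved in Section V.

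## III. Coding Theorem

Fix a tuple with $R(A)\le\mu(A)$ for all $A$. We may assume $\mu([K])\ge1$, since otherwise all rates are zero. Fix an integer $T\ge1$ and let

$$
r_j=\lfloor TR_j\rfloor,\qquad r(A)=\sum_{j\in A}r_j,\qquad \mathbb F=\mathbb F_{q^m},\qquad n=mT,
$$

where $m$ will be taken large. Each edge carries $T$ symbols of $\mathbb F$, and we regard it as $T$ parallel edges. Message $W_j$ is uniform on $\mathbb F^{r_j}$, so its rate is $r_j/T$.

### A. Multicast-Code Construction

The source injects a column vector $x\in\mathbb F^h$, and all nodes operate linearly. Each transmitted symbol then equals $gx$ for a row vector $g$. Let $V_j$ be the span of the row vectors received by $d_j$, and let $V_A=\sum_{j\in A}V_j$. For $Z\subseteq\mathcal E$, let $U_Z$ be the span of the row vectors carried on $Z$. Then

$$
\dim U_Z\le T|Z|. \tag{7}
$$

The following lemma is standard [4], [20]. We include the proof because it is reused in Section V.

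**Lemma 1.** Let $h\le T\mu([K])$. For all large $m$ there is a linear code in which every full receiver recovers $x$ and

$$
\dim V_A\ge\min\{h,T\mu(A)\},\qquad A\subseteq[K]. \tag{8}
$$

*Proof.* Treat all coding coefficients as indeterminates. The entries of each row vector are then polynomials over $\mathbb F_q$.

Let $S$ be a set of destinations or a single full receiver, and let $\ell=\min\{h,T\lambda(S)\}$. By Menger's theorem, the network with parallel edges has $\ell$ edge-disjoint paths from $s$ to $S$. If we forward distinct coordinates of $x$ along these paths, the row vectors received in $S$ have rank at least $\ell$. Hence some $\ell\times\ell$ minor of these row vectors is a nonzero polynomial.

The product of these minors over the finitely many sets $S$ is nonzero and does not depend on $m$. It has a non-root in $\mathbb F$ once $q^m$ exceeds its degree. At that point (8) holds. For a full receiver we have $\ell=h$, so it recovers $x$. $\blacksquare$

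Unless stated otherwise we take $h=T\mu([K])$, so that $\dim V_A\ge T\mu(A)$.

### B. Product-Codebook Construction

The codebook is all of $\mathbb F^h$. Destination $j$ bins it with an $r_j\times h$ matrix $L_j$ whose rows lie in $V_j$. Let $L_B$ be the stack of the matrices $L_j$, $j\in B$. For a subspace $U$, write

$$
\operatorname{rank}(L_B|U)=\dim(\operatorname{rowspace}L_B+U)-\dim U.
$$

We use Rado's theorem in its deficiency form [16], [17].

> Let $(S_i)_{i\in I}$ be a finite family of finite subsets of a vector space. The largest number of linearly independent vectors that can be selected, with at most one selection for each index $i$, is
> $$\min_{J\subseteq I}\Big\{|I\setminus J|+\dim\operatorname{span}\bigcup_{i\in J}S_i\Big\}.$$

**Lemma 2.** Let $V_1,\dots,V_K$ be any subspaces of $\mathbb F^h$, and let $\mathcal U$ be a finite family of subspaces. Suppose that $|\mathbb F|>2^K|\mathcal U|h$. Then there are $r_j\times h$ matrices $L_j$ with rows in $V_j$ such that, for all $B\subseteq[K]$ and $U\in\mathcal U$,

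$$
\operatorname{rank}(L_B|U)\ge\min_{A\subseteq B}\big\{r(B\setminus A)+\dim(V_A+U)-\dim U\big\}. \tag{9}
$$

*Proof.* Fix a basis of each $V_j$. Write every row of $L_j$ as a combination of this basis with indeterminate coefficients.

Fix $B$ and $U$, and let $\rho$ denote the right side of (9). Take

$$
I=\{(j,i):j\in B,\ 1\le i\le r_j\},
$$

and let $S_{(j,i)}$ be the image of the basis of $V_j$ in the quotient $\mathbb F^h/U$. Given $J\subseteq I$, let $A$ be the set of destinations that occur in $J$. Then $|I\setminus J|\ge r(B\setminus A)$, and the sets indexed by $J$ span $(V_A+U)/U$. Every term in Rado's minimum is therefore at least $\rho$.

It follows that $\rho$ of the rows of $L_B$ can be set equal to basis vectors of the corresponding spaces $V_j$ so as to be independent modulo $U$. Express the rows of $L_B$ in a basis of $\mathbb F^h/U$. The resulting matrix has a $\rho\times\rho$ minor that is a nonzero polynomial in the coefficients, of degree $\rho\le h$.

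The product of these minors over all pairs $(B,U)$ is nonzero and has degree at most $2^K|\mathcal U|h<|\mathbb F|$. It therefore has a non-root, and at that point (9) holds for all pairs. $\blacksquare$

Apply Lemma 2 with $\mathcal U=\{U_Z:Z\subseteq\mathcal E\}$. Since $|\mathcal U|\le2^{|\mathcal E|}$, one sufficiently large $m$ serves both lemmas.

Take $B=[K]$ and $U=U_\emptyset=\{0\}$ in (9). Because $r(A)\le T\mu(A)\le\dim V_A$, the matrix $L_{[K]}$ has full row rank. Given the messages, the source draws $x$ uniformly from

$$
\{x\in\mathbb F^h:\ L_jx=W_j\ \text{ for all }j\}. \tag{10}
$$

These bins are nonempty, have equal size and partition $\mathbb F^h$. Since the messages are uniform, $x$ is uniform on $\mathbb F^h$. Its coordinates are thus independent, as the inputs of a product codebook are.

### C. Decoding and Error Analysis

The rows of $L_j$ lie in $V_j$, so $d_j$ obtains $W_j=L_jx$ as a linear function of its observations. Each full receiver recovers $x$ and hence all the messages. There are no errors.

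### D. Secrecy Analysis

Since $x$ is uniform, $H(Nx)=m\operatorname{rank}N$ for every matrix $N$ over $\mathbb F$. Hence, for $|Z|\le k$,

$$
\begin{aligned}
\frac1mH(W_B|Y_Z)&=\operatorname{rank}(L_B|U_Z)\\
&\ge\min_{A\subseteq B}\big\{r(B\setminus A)+(\dim V_A-Tk)^+\big\}\\
&\ge\min_{A\subseteq B}\big\{r(B\setminus A)+T(\mu(A)-k)^+\big\}.
\end{aligned}\tag{11}
$$

The first inequality follows from (9) and (7), and the second from (8).

Dividing by $T$ and letting $T\to\infty$ gives $\liminf e_n(B,k)\ge e^*(B,k)$. The code does not depend on $B$ or $k$, so this proves the direct part of Theorem 2.

Now suppose that (3) holds. Then $r(A)\le T(\mu(A)-k)^+$ for all $A$, and (11) gives

$$
H(W_{[K]}|Y_Z)\ge m\,r([K])=H(W_{[K]}).
$$

The secrecy is perfect, which proves the direct part of Theorem 1.

**Remark 1.** For Theorem 1 alone, with $r([K])>0$, we may take $h=r([K])+Tk$. By (3) and (8), we still have $\dim V_A\ge r(A)+Tk$ whenever $r(A)>0$, and the argument is unchanged. The source then uses only $k$ random symbols per network use, however many destinations there are. No destination is required to learn these symbols. This is why a set of destinations loses $k$ only once.

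## IV. Converse

The converse is the cut argument of [1], [5], written so that it also bounds the equivocation.

**Lemma 3.** Let $S$ be a set of nodes with $s\notin S$. Let $W'$ be a collection of messages, each of which is decoded at some node of $S$. For any sequence of codes with bounded rates and vanishing error probability, there is a set $Z$ with $|Z|\le k$ such that

$$
H(W'|Y_Z)\le n(\lambda(S)-k)^++n\varepsilon_n,\qquad\varepsilon_n\to0.
$$

*Proof.* Let $\Omega$ attain $\lambda(S)$, and let $C$ be the set of edges leaving $\Omega$. The nodes outside $\Omega$ are deterministic. By induction along a topological order, everything they receive is a function of $Y_C$. Fano's inequality then gives $H(W'|Y_C)\le n\varepsilon_n$.

Choose $Z\subseteq C$ with $|Z|=\min\{k,|C|\}$. Then

$$
H(W'|Y_Z)\le H(Y_{C\setminus Z})+H(W'|Y_C)\le n(\lambda(S)-k)^++n\varepsilon_n.\qquad\blacksquare
$$

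Let $\emptyset\ne A\subseteq B$. Apply Lemma 3 with $W'=W_A$, taking for $S$ the set of destinations or the full receiver that attains (2). We obtain

$$
H(W_B|Y_Z)\le H(W_{B\setminus A})+H(W_A|Y_Z)\le n\big[R(B\setminus A)+(\mu(A)-k)^++o(1)\big].
$$

For $A=\emptyset$ the same bound is trivial. Minimizing over $A$ gives $\limsup e_n(B,k)\le e^*(B,k)$. The case $k=0$, $B=A$ gives $R(A)\le\mu(A)$. This completes the proof of Theorem 2.

Under (1) we have $e_n(A,k)\to R(A)$. Hence $R(A)\le e^*(A,k)\le(\mu(A)-k)^+$, which completes the proof of Theorem 1.

### A. Special case of $K=2$ destinations

With two destinations and $\mathcal T=\emptyset$, we can add a common message $W_0$ that both must decode. All three messages are to be jointly secret. The region without secrecy is due to [21], [22].

**Corollary 2.** The secrecy capacity region is given by

$$
R_0+R_j\le(\mu(\{j\})-k)^+\quad(j=1,2),\qquad R_0+R_1+R_2\le(\mu(\{1,2\})-k)^+.
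$$

*Proof.* The converse is Lemma 3 applied to $\{d_1\}$, $\{d_2\}$ and $\{d_1,d_2\}$.

For achievability, Theorem 1 lets us assume $R_0>0$. Let $r_0=\lfloor TR_0\rfloor$, and use Lemma 1 with $h=r_0+r_1+r_2+Tk$. Then $\dim V_j\ge r_0+r_j+Tk$ for $j=1,2$, and $\dim(V_1+V_2)=h$. Thus $V_0=V_1\cap V_2$ satisfies

$$
\dim V_0=\dim V_1+\dim V_2-h\ge r_0+Tk.
$$

It follows that $\dim V_A\ge r(A)+Tk$ for every nonempty $A\subseteq\{0,1,2\}$. Applying Lemma 2 to $V_0,V_1,V_2$ gives full row rank and perfect secrecy as before. Both destinations can compute $L_0x$. $\blacksquare$

## V. Wireless Networks

We now prove Theorem 3, beginning with the converse. The proof of Lemma 3 needs only a set $C$ of $\lambda(S)$ ports whose symbols determine everything received in $S$.

Let $\Omega$ attain (6). Let $C$ be a set of ports in $\Omega^c$ whose rows form a basis for the row space of $G_{\Omega^c,\Omega}$. We have

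$$
Y_{\Omega^c}(t)=G_{\Omega^c,\Omega}X_\Omega(t)+G_{\Omega^c,\Omega^c}X_{\Omega^c}(t).
$$

Suppose that $Y_{\Omega^c}$ is known up to time $t-1$. Then $X_{\Omega^c}(t)$ is known, so the second term is known. From $Y_C(t)$ we obtain the coordinates of the first term that are indexed by $C$, and these determine the whole term. By induction, $Y_C$ determines all receptions in $\Omega^c$. The converse in Section IV therefore applies unchanged.

For achievability, group $m$ channel uses into a *round*. In each round, (5) acts linearly on symbols of $\mathbb F$. We use $T$ rounds and put $T'=T-|\mathcal V|$. In every round, each node sends linear combinations of what it received in earlier rounds, and the source may also use $x$. The spaces $V_j$ and $U_Z$ are defined as before, and (7) still holds.

We use the max-flow min-cut theorem for layered linear deterministic networks [23], [24].

> Suppose that the nodes are arranged in layers, the first and last layers being single nodes, and that the ports of each layer receive a fixed linear function of the inputs of the preceding layer. A cut is a set of nodes that contains the first node but not the last. Its value is the sum, over consecutive layers, of the rank of the transfer matrix from inputs inside the set to ports outside it. Then the intermediate nodes can choose linear maps from ports to inputs so that the end-to-end transfer matrix has rank equal to the least value of a cut.

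**Lemma 4.** Let $T'>0$ and $h=T'\mu([K])$. For all large $m$ there is a linear code with $T$ rounds in which every full receiver recovers $x$ and $\dim V_A\ge T'\mu(A)$ for all $A$.

*Proof.* Let $S$ be a set of destinations or a single full receiver. As in [18], unfold the network in time, with a copy $v[\tau]$ of each node $v$ for $\tau=1,\dots,T+1$. Connect consecutive layers by the channel (5). Add the following links, each consisting of $h$ parallel noiseless edges:

- a link from a new first node to $s[1]$;
- a memory link from $v[\tau]$ to $v[\tau+1]$, for all $v$ and $\tau\le T$;
- a link from $v[T+1]$ to a new last node, for each $v\in S$.

A cut from which one of these links exits has value at least $h$. Consider any other cut, and let $\Omega_\tau$ be the set of $v$ such that $v[\tau]$ lies in it. Then

$$
s\in\Omega_1\subseteq\Omega_2\subseteq\dots\subseteq\Omega_{T+1},\qquad\Omega_{T+1}\cap S=\emptyset.
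$$

At most $|\mathcal V|$ of these inclusions are strict. Each of the other steps contributes at least $\lambda(S)$, so the cut has value at least $T'\lambda(S)$.

By the cited theorem, some linear code with $T$ rounds delivers rank at least $\min\{h,T'\lambda(S)\}$ to $S$. The argument with nonzero minors in Lemma 1 now gives one code that does so for all $S$. $\blacksquare$

Take $T>|\mathcal V|\,\mu([K])$, and set

$$
\eta=\frac{|\mathcal V|\,\mu([K])}{T},\qquad r_j=\lfloor(1-\eta)TR_j\rfloor.
$$

Then $r(A)\le T'\mu(A)\le\dim V_A$. We can therefore apply Lemma 2 and encode by (10). As in (11), for $|Z|\le k$,

$$
\frac1mH(W_B|Y_Z)\ge\min_{A\subseteq B}\big\{r(B\setminus A)+(T'\mu(A)-Tk)^+\big\}. \tag{12}
$$

Dividing by $T$ and letting $T\to\infty$ proves the direct part of Theorem 2 for this model.

Finally, suppose that (3) holds and that $r(A)>0$. Then $\mu(A)-k\ge1$, so

$$
r(A)\le(1-\eta)T(\mu(A)-k)\le T(\mu(A)-k)-\eta T\le T'\mu(A)-Tk.
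$$

Substituting in (12) gives perfect secrecy. This completes the proof of Theorem 3.

### A. Numerical Results

Consider a source with one edge to each of $N$ relays. For every set of $d$ relays there is a destination with one edge from each of them. Let $k<d<N$.

A set $A$ of destinations that touches $u$ relays has $\mu(A)=u$ and $|A|\le\binom ud$. The ratio $\binom ud/(u-k)$ is nondecreasing for $u\ge d$. Indeed, comparing consecutive terms reduces this to $d(u+1-k)\ge u+1$, which holds because

$$
d(u+1-k)-(u+1)\ge(d-1)(u-d+1)\ge0.
$$

Hence the equal rates $R_j=(N-k)/\binom Nd$ satisfy (3), and the secure sum capacity is $N-k$.

The key-distribution scheme of [5], [7] scales the non-secure rates by $1-k/d$ on this network, giving a sum rate of $N(1-k/d)$. For $N=20$ the values are as follows.

| $d$ | $k$ | Key distribution | Capacity |
|---|---|---|---|
| 2 | 1 | 10 | 19 |
| 4 | 2 | 10 | 18 |
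| 4 | 3 | 5 | 17 |
| 10 | 9 | 2 | 11 |

For $k=d-1$ the ratio tends to $d$ as $N$ grows. The loss from distributing a key is therefore not bounded by any constant factor.

## VI. Conclusions

We determined the secrecy capacity region for sending independent messages from one source to any number of destinations when any $k$ edges may be tapped. A multicast code carries independent uniform symbols, and each destination bins its own observation. The resulting code also maximizes the equivocation of every set of messages against every number of taps, in both wireline and linear deterministic networks.

Our results assume that all edges or ports are equally exposed and that only the source is randomized. We do not treat the other cases, which are hard already for one destination. Unequal or restricted wiretap sets make the problem NP-hard [25], and random relays make it as hard as general multiple-unicast network coding [26].

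## References

[1] N. Cai and R. W. Yeung, "Secure network coding on a wiretap network," *IEEE Trans. Inf. Theory*, 2011.

[2] S. El Rouayheb, E. Soljanin, and A. Sprintson, "Secure network coding for wiretap networks of type II," *IEEE Trans. Inf. Theory*, 2012.

[3] D. Silva and F. R. Kschischang, "Universal secure network coding via rank-metric codes," *IEEE Trans. Inf. Theory*, 2011.

[4] R. Koetter and M. Médard, "An algebraic approach to network coding," *IEEE/ACM Trans. Netw.*, 2003.

[5] G. K. Agarwal, M. Cardone, and C. Fragouli, "Secure network coding for multiple unicast: On the case of single source," in *Proc. ICITS*, 2017.

[6] G. K. Agarwal, M. Cardone, and C. Fragouli, "On secure capacity of multiple unicast traffic over separable networks," in *Proc. IEEE ITW*, 2019.

[7] G. K. Agarwal, M. Cardone, and C. Fragouli, "On secure network coding for multiple unicast traffic," *IEEE Trans. Inf. Theory*, 2020.

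[8] A. Khalesi, M. Mirmohseni, and M. A. Maddah-Ali, "The capacity region of distributed multi-user secret sharing," *IEEE J. Sel. Areas Inf. Theory*, 2021.

[9] J. Wu, N. Liu, and W. Kang, "The capacity region of distributed multi-user secret sharing under the perfect privacy condition," preprint, 2023.

[10] A. Khisti and T. Liu, "Private broadcasting over independent parallel channels," arXiv preprint, Dec. 2012.

[11] A. Khisti, A. Tchamkerten, and G. W. Wornell, "Secure broadcasting over fading channels," *IEEE Trans. Inf. Theory*, 2008.

[12] T. Liu, V. Prabhakaran, and S. Vishwanath, "The secrecy capacity of a class of parallel Gaussian compound wiretap channels," in *Proc. IEEE ISIT*, 2008.

[13] P. K. Gopala, L. Lai, and H. El Gamal, "On the secrecy capacity of fading channels," *IEEE Trans. Inf. Theory*, 2008.

[14] S. Kannan, A. Raja, and P. Viswanath, "Approximately optimal wireless broadcasting," *IEEE Trans. Inf. Theory*, 2012.

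[15] M. H. Yassaee, M. R. Aref, and A. Gohari, "Achievability proof via output statistics of random binning," *IEEE Trans. Inf. Theory*, 2014.

[16] R. Rado, "A theorem on independence relations," *Quart. J. Math.*, 1942.

[17] H. Perfect, "A generalization of Rado's theorem on independent transversals," *Proc. Cambridge Philos. Soc.*, 1969.

[18] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, 2011.

[19] H. D. Ly, T. Liu, and Y. Blankenship, "Security embedding codes," *IEEE Trans. Inf. Forensics Security*, 2012.

[20] S.-Y. R. Li, R. W. Yeung, and N. Cai, "Linear network coding," *IEEE Trans. Inf. Theory*, 2003.

[21] E. Erez and M. Feder, "Capacity region and network codes for two receivers multicast with private and common data," in *Proc. Workshop on Coding, Cryptography and Combinatorics*, 2003.

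[22] C. K. Ngai and R. W. Yeung, "Multisource network coding with two sinks," in *Proc. ICCCAS*, 2004.

[23] A. Amaudruz and C. Fragouli, "Combinatorial algorithms for wireless information flow," in *Proc. ACM-SIAM SODA*, 2009.

[24] M. X. Goemans, S. Iwata, and R. Zenklusen, "A flow model based on polylinking system," *Math. Program.*, 2012.

[25] T. Cui, T. Ho, and J. Kliewer, "On secure network coding with nonuniform or restricted wiretap sets," *IEEE Trans. Inf. Theory*, 2013.

[26] W. Huang, T. Ho, M. Langberg, and J. Kliewer, "Single-unicast secure network coding and network error correction are as hard as multiple-unicast network coding," *IEEE Trans. Inf. Theory*, 2018.
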